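\documentclass[prd,twocolumn,floatfix,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{An electromagnetic upper bound on the strong two-meson decay of charmed vector mesons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on the spin-averaged pion coupling of heavy-light vector and pseudoscalar mesons in terms of their isovector charge form factors and magnetic couplings. It follows from current algebra at leading order in $1/N_c$, holds at finite heavy-quark mass, and needs neither the impulse approximation nor a Bethe-Salpeter kernel. In the heavy-quark limit it sharpens the Adler-Weisberger limit $\hat g^2\le 1$ to $\hat g^2+3\beta^2/(2r^2)\le 1$, where $\beta$ is the magnetic coupling and $r$ the charge radius. With the $D^*$ branching fractions, published lattice form factors and heavy-quark spin symmetry for two ratios of couplings, we obtain $g_{D^*\!D\pi}\le 18.5\pm0.7$, or $\hat g\le 0.62\pm0.02$. This ceiling makes no use of the $D^*$ width and lies 10\% above the measured coupling.
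\end{abstract}

\maketitle


\section{Introduction}

How the spin of a hadron is shared among its constituents is a basic question of nonperturbative Quantum Chromodynamics (QCD). A meson with one heavy quark poses it in a simple form, since the heavy spin decouples and a single light valence quark remains. The helicity carried by that quark is measured by the constant $\hat g$ which couples the meson to soft pions~\cite{Casalbuoni}. It would equal one for a nonrelativistic quark, whereas the decay $D^*\to D\pi$ shows that it is little more than one half.

The $D^*$ width~\cite{CLEO,BaBar,PDG} gives $g_{D^*\!D\pi}=16.82\pm0.25$~\cite{XuRaya}. Da Silveira, Serna and El-Bennich~\cite{Silveira} extended the light-meson calculation of Ref.~\cite{Jarecke} to charm and found $g_{D^*\!D\pi}=17.24^{+3.06}_{-2.30}$, or $\hat g=0.58^{+0.10}_{-0.08}$, from Poincar\'e covariant Bethe-Salpeter amplitudes. Xu and Raya~\cite{XuRaya} removed the fits responsible for this error and obtained $16.22$ with a different kernel. Both works rely on a model interaction, the ladder truncation and the impulse approximation, and neither quantifies the errors these entail. Lattice QCD yields $15.8\pm0.7$~\cite{Sanfilippo} and $16.23\pm1.71$~\cite{Can}, and light-cone sum rules yield $14.1^{+1.3}_{-1.2}$~\cite{Khodjamirian}. For the static constant the last two methods still disagree, with $\hat g=0.492\pm0.029$~\cite{ALPHA} and $0.30\pm0.04$~\cite{Wang}, respectively.

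Much less is known from general principles. Chow and Pirjol~\cite{Chow} adapted the sum rules of Adler and Weisberger (AW)~\cite{AW} and of Cabibbo and Radicati~\cite{CR} to heavy mesons; see also Ref.~\cite{LeYaouanc}. At large $N_c$ and infinite heavy-quark mass their results imply the two separate limits
\begin{equation}
   \hat g^2\le 1\ , \qquad \beta^2\le \tfrac43\, r^2\ ,
\label{old}
\end{equation}
where $\beta$ is the isovector magnetic coupling and $r$ the isovector charge radius. Including the lowest $P$-wave mesons improves the first to $\hat g^2+|h|^2+0.07<1$, where $h$ is the pion coupling of the broad $P$-wave doublet~\cite{Chow}. Pirjol and Uraltsev~\cite{Uraltsev} used local current commutators and the absence of exotic states at large $N_c$ to bound heavy-meson form factors by unity.

In this work we show that the strong and electromagnetic couplings constrain each other. A magnetic moment requires orbital motion of the light quark, and orbital motion depletes its helicity. For the nucleon this idea is contained in Pobylitsa's inequality for parton densities in impact-parameter space~\cite{Pobylitsa}, whose moments were studied in Refs.~\cite{Burkardt,Schnell}. That inequality applies to quarks and antiquarks separately at fixed momentum fraction, so it does not directly constrain form factors, which involve differences of such densities. We combine it with the large-$N_c$ argument of Ref.~\cite{Uraltsev} and obtain a relation among form factors, Eq.~\eqref{main}. This relation, its validity at finite heavy-quark mass, its optimality and the resulting limit on $g_{D^*\!D\pi}$ are, to our knowledge, new. The result is a one-sided bound. It improves on Eq.~\eqref{old}, but it does not determine the coupling more precisely than experiment or lattice QCD.

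The paper is organized as follows. In Section~\ref{sec:amp} we relate the decay amplitude to an axial charge and state our assumptions. In Section~\ref{sec:dens} we derive the bound and show that it can be saturated. Section~\ref{sec:prop} collects the electromagnetic input, Section~\ref{sec:res} contains the limits on the strong coupling, and we conclude in Section~\ref{sec:con}.


\section{Strong Decay Amplitude\label{sec:amp}}

Let $P$ and $V$ be the pseudoscalar and vector ground states of a $u$ or $d$ quark and an antiquark of any other flavor, or their charge conjugates. Their masses are $m_P$ and $M$, and isospin is taken to be exact. We define the coupling for a charged pion,
\begin{equation}
   \langle P(p)\,\pi^\pm(q)|V(\epsilon)\rangle = g_{V\!P\pi}\;\epsilon\cdot q\ ,
\end{equation}
so that $\Gamma(V\to P\pi^\pm)=g_{V\!P\pi}^2k_\pi^3/(24\pi M^2)$, where $k_\pi$ is the decay momentum. The measured values are quoted in this convention.

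We use light-front components $v^\pm=v^0\pm v^3$, light-front helicity states $|P\rangle$, $|V,0\rangle$, $|V,\pm\rangle$ with $I_3=\frac12$, and momentum transfers with $q^+=0$ and $q^2=-\bm q^2=-Q^2$. Let $X$ be the light-front charge of the axial current $\bar u\gamma^\mu\gamma_5u-\bar d\gamma^\mu\gamma_5d$. Its two independent ground-state matrix elements are
\begin{equation}
   a=\langle V,0|X|P\rangle\ ,\qquad a'=\langle V,+|X|V,+\rangle\ .
\end{equation}
They measure the $V\!P\pi$ and $VV\pi$ couplings~\cite{Weinberg}. In particular, pion-pole dominance of the axial divergence gives (see the Appendix)
\begin{equation}
   g_{V\!P\pi}=\frac{2M}{f_\pi}\,a\ ,\qquad
   \hat g\equiv\frac{f_\pi\, g_{V\!P\pi}}{2\sqrt{Mm_P}}=\sqrt{\frac{M}{m_P}}\;a\ ,
\label{GT}
\end{equation}
up to corrections of order $m_\pi^2$, with $f_\pi=130.2$~MeV. This definition of $\hat g$ is the one of Ref.~\cite{Silveira}.

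Our derivation rests on two assumptions.

(i) The plus components of the currents obey the local current algebra~\cite{Dashen}. This is the content of the Adler-Dashen-Gell-Mann-Fubini sum rules, of which the AW sum rule is a special case.

(ii) Intermediate states of isospin $\frac32$ do not contribute to these sum rules. This holds at leading order in $1/N_c$~\cite{Witten,Chow,Uraltsev}. A single meson with one light quark has isospin $\frac12$, and a plus component with $q^+=0$ cannot create a meson from the vacuum. The amplitude to reach a state of isospin $\frac32$ is therefore connected and of order $N_c^{-1/2}$. As usual, the limit $N_c\to\infty$ is taken before the cutoff on the intermediate mass is removed.

These are also the assumptions behind Eq.~\eqref{old}. They retain all planar gluon exchanges, including vertex corrections and gluons that span the pion vertex. They omit meson loops, as the ladder calculations do.


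\section{Pseudoscalar and Vector Meson Densities\label{sec:dens}}

\subsection{Current Algebra and Positivity}

For a function $f$ on the transverse plane and chirality $\chi=R,L$, define at $y^+=0$
\begin{equation}
   \mathcal Q^{ij}_\chi[f]=\tfrac12\int dy^-d^2y\; f(\bm y)\,\bar q_i\gamma^+P_\chi\, q_j\ ,
\end{equation}
where $P_\chi$ is the chiral projector and $i,j=u,d$. Assumption (i) reads
\begin{equation}
   \big[\mathcal Q^{ij}_\chi[f],\mathcal Q^{kl}_{\chi'}[h]\big]
   =\delta_{\chi\chi'}\big(\delta^{jk}\mathcal Q^{il}_\chi[fh]-\delta^{il}\mathcal Q^{kj}_\chi[fh]\big)\, .
\label{algebra}
\end{equation}
Put $T=\mathcal Q^{du}_\chi[f]$, so that $T^\dagger=\mathcal Q^{ud}_\chi[f^*]$. For any state $\Psi$,
\begin{equation}
   \langle\Psi|\big(\mathcal Q^{uu}_\chi-\mathcal Q^{dd}_\chi\big)[|f|^2]\,|\Psi\rangle
   =\|T\Psi\|^2-\|T^\dagger\Psi\|^2\ .
\label{norms}
\end{equation}
If $\Psi$ has $I_3=\frac12$, then $T^\dagger\Psi$ has $I_3=\frac32$. The last term drops out by assumption (ii), and the left-hand side is nonnegative.

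At $q^+=0$ the matrix elements of the isovector current $J^\mu_\chi=\bar u\gamma^\mu P_\chi u-\bar d\gamma^\mu P_\chi d$ depend on the momenta only through $\bm q$. This follows from invariance under the kinematical boosts and is also true between states of different mass. They define the transverse densities~\cite{Soper},
\begin{equation}
   \frac{\langle p',\alpha|J^+_\chi(0)|p,\gamma\rangle}{2p^+}
   =\int d^2b\; e^{i\bm q\cdot\bm b}\,\rho^\chi_{\alpha\gamma}(\bm b)\ ,
\label{rho}
\end{equation}
where $\alpha$ and $\gamma$ run over the four ground states. Take for $\Psi$ a superposition of these states with coefficients $c_\alpha$ and a common wave packet $\phi(\bm R)$ for the transverse center of momentum. The left-hand side of Eq.~\eqref{norms} is then
\begin{equation}
   \int d^2R\,|\phi(\bm R)|^2\int d^2b\;|f(\bm R+\bm b)|^2\;c^\dagger\rho^\chi(\bm b)\,c\ .
\end{equation}
Since $\phi$, $f$ and $c$ are arbitrary, \emph{the matrices $\rho^R(\bm b)$ and $\rho^L(\bm b)$ are positive semidefinite}.\footnote{If the densities have singular parts, they are positive matrix-valued measures. The argument below then applies to their derivatives with respect to the sum of their traces.} We write $\rho=\rho^R+\rho^L$ and $\tilde\rho=\rho^R-\rho^L$ for the vector and axial densities.

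\subsection{Moments of the Densities}

We restrict these matrices to the two states
\begin{equation}
   |1\rangle=|V,+\rangle\ ,\qquad |2\rangle=\tfrac{1}{\sqrt2}\big(|V,0\rangle-|P\rangle\big)\ .
\end{equation}
For infinite heavy-quark mass they differ only by a flip of the light spin, but we do not take this limit. Define
\begin{equation}
   H=\tfrac12(\rho_{11}+\rho_{22})\, ,\quad
   \tilde H=\tfrac12(\tilde\rho_{11}-\tilde\rho_{22})\, ,\quad
   S=|\rho_{12}|\, .
\end{equation}
By symmetry under rotations about the 3-axis and reflection in a plane containing it, the vector density does not connect $|P\rangle$ with $|V,0\rangle$, and the axial density has no diagonal element in either state. Hence $H$ depends only on $b=|\bm b|$, and
\begin{equation}
   \int d^2b\,H=1\ ,\qquad \int d^2b\,\tilde H=\bar a\equiv\tfrac12(a+a')\ .
\label{zeroth}
\end{equation}

The remaining moments are electromagnetic observables. Let $F_P$ be the isovector form factor of $P$, and $G_C$, $G_M$, $G_Q$ the isovector charge, magnetic and quadrupole form factors of $V$, with $F_P(0)=G_C(0)=1$ and $G_M(0)=\mu$. Let $\beta$ be the isovector $V\to P\gamma$ coupling. With $\eta=Q^2/4M^2$ and $b_+=b_1+ib_2$, we show in the Appendix that
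\begin{align}
   \bar F(Q^2)&\equiv\int d^2b\;J_0(Qb)\,H \nonumber\\
   &=\frac{F_P+3G_C}{4}+\frac{\eta}{1+\eta}\Big(G_M-G_C-\frac{\eta}{3}G_Q\Big),
\label{Fbar}\\
   \bar\beta&\equiv\int d^2b\;b_+\,\rho_{12}=\frac12\Big(\beta+\frac{\mu-2}{M}\Big)\, .
\label{betabar}
\end{align}
The slope of Eq.~\eqref{Fbar} gives
\begin{equation}
   \langle b^2\rangle\equiv\int d^2b\;b^2H=\frac23\,\bar r^2-\frac{\mu-1}{M^2}\ ,
\label{b2}
\end{equation}
where $\bar r^2=(r_P^2+3r_V^2)/4$ is the spin average of the squared isovector charge radii. These expressions are exact in the meson masses.

\subsection{Bound on the Axial Charge}

Positivity gives $|\rho^\chi_{12}|^2\le\rho^\chi_{11}\rho^\chi_{22}$ for each chirality. The Cauchy-Schwarz inequality then yields
\begin{align}
   S&\le\sqrt{\rho^R_{11}\,\rho^R_{22}}+\sqrt{\rho^L_{22}\,\rho^L_{11}}\nonumber\\
    &\le\sqrt{(\rho^R_{11}+\rho^L_{22})(\rho^R_{22}+\rho^L_{11})}\ .
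\end{align}
The two brackets are $H+\tilde H$ and $H-\tilde H$, so that
\begin{equation}
   \tilde H^2+S^2\le H^2\ .
\label{local}
\end{equation}
This has the form of the parton inequality of Ref.~\cite{Pobylitsa}, but it now holds for the Fourier transforms of form factors. For any length $\ell>0$, a second use of the Cauchy-Schwarz inequality gives $\ell|\tilde H|+bS\le\sqrt{\ell^2+b^2}\,H$. Integrating with Eqs.~\eqref{zeroth} and \eqref{betabar}, we find
\begin{equation}
   \ell\,|\bar a|+|\bar\beta|\le\int d^2b\,\sqrt{\ell^2+b^2}\;H\ .
\label{bspace}
\end{equation}

To return to momentum space we use the identity
\begin{equation}
   \sqrt{\ell^2+b^2}-\ell=\int_0^\infty\!\frac{dQ}{Q^2}\,(1+\ell Q)\,e^{-\ell Q}\big[1-J_0(Qb)\big] .
\label{kernel}
\end{equation}
Indeed, the $\ell$ derivative of the right-hand side is $-\ell\int_0^\infty dQ\,e^{-\ell Q}[1-J_0(Qb)]=\ell/\sqrt{\ell^2+b^2}-1$, which equals that of the left-hand side. Both sides vanish as $\ell\to\infty$, since $0\le1-J_0(Qb)\le Q^2b^2/4$. The integrand is nonnegative, so the $b$ and $Q$ integrals may be interchanged. We arrive at our main result: \emph{under assumptions (i) and (ii), for every $\ell>0$ and any heavy-quark mass,}
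\begin{equation}
   \boxed{\;\ell\,|\bar a|+|\bar\beta|\le\ell+\mathcal I(\ell)\;}
\label{main}
\end{equation}
\emph{where}
\begin{equation}
   \mathcal I(\ell)=\int_0^\infty\frac{dQ}{Q^2}\,(1+\ell Q)\,e^{-\ell Q}\,\big[1-\bar F(Q^2)\big]\ .
\label{Iell}
\end{equation}
The kernel is positive and exponentially damped. A lower limit on $\bar F$ at moderate spacelike momenta is therefore sufficient, and no continuation to complex momenta is needed.

If only the radii are known, concavity of the square root bounds the right-hand side of Eq.~\eqref{bspace} by $\sqrt{\ell^2+\langle b^2\rangle}$. The choice $\ell^2=\bar a^2\langle b^2\rangle/(1-\bar a^2)$, or a limit of it if $|\bar a|=0$ or $1$, then gives
\begin{equation}
   \bar a^2+\frac{\bar\beta^2}{\langle b^2\rangle}\le1\ .
\label{radius}
\end{equation}
For infinite heavy-quark mass, spin symmetry implies $a=a'=\hat g$, $\mu/M=\beta$ and $r_P=r_V=r$, and Eq.~\eqref{radius} becomes
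\begin{equation}
   \hat g^2+\frac{3\beta^2}{2r^2}\le1\ .
\label{static}
\end{equation}
This implies both limits in Eq.~\eqref{old}. It is strictly stronger than the first whenever $\beta\neq0$, and it improves the second by a factor $2/(1-\hat g^2)$. In particular, a meson of finite size with a nonzero magnetic coupling cannot have $\hat g=1$.

\subsection{Saturation}

Assumptions (i) and (ii) alone allow no better bound in terms of $\bar F$ and $\bar\beta$. Take any radial density $H\ge0$ of unit integral and any $\bar\beta$ with $0<\bar\beta<\int d^2b\,bH<\infty$. Larger values are excluded by Eq.~\eqref{bspace} at $\ell\to0$. By continuity and monotonicity there is a unique $\ell$ with
\begin{equation}
   \bar\beta=\int d^2b\,\frac{b^2H}{\sqrt{\ell^2+b^2}}\ .
\end{equation}
Consider wave functions of $\bm b$ that carry a chirality and a flavor index. On them the operators $f(\bm b)P_\chi|i\rangle\langle j|$ represent the algebra~\eqref{algebra} without any state of isospin $\frac32$. With $\tan\theta=b/\ell$ and $b_+=be^{i\varphi}$, choose the $(R,L)$ components
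\begin{align}
   \psi_1&=\sqrt H\,\big(\cos\tfrac\theta2,\ e^{i\varphi}\sin\tfrac\theta2\big)\ ,\nonumber\\
   \psi_2&=\sqrt H\,\big(e^{-i\varphi}\sin\tfrac\theta2,\ \cos\tfrac\theta2\big)\ .
\end{align}
These states are orthonormal and differ by one unit of helicity. They have the prescribed $H$, together with $\tilde H=H\cos\theta$ and $\rho_{12}=He^{-i\varphi}\sin\theta$. They thus reproduce $\bar\beta$ and give equality in Eq.~\eqref{main}. Any improvement must use more information, such as further form factors or full rotational invariance.

As an independent check of the normalization, consider a static source with a light quark in the Dirac orbital $(1,\,i\lambda\,\bm\sigma\cdot\bm r)^Te^{-\bm r^2/2}$. With $\mathcal N=1+\frac32\lambda^2$, Gaussian integrals give $\hat g=(1-\frac12\lambda^2)/\mathcal N$, $\beta=2\lambda/\mathcal N$ and $\frac23r^2=(1+\frac52\lambda^2)/\mathcal N$. Therefore
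\begin{equation}
   1-\hat g^2-\frac{3\beta^2}{2r^2}=\frac{\lambda^4\,(6+5\lambda^2)}{\mathcal N^2\,(1+\frac52\lambda^2)}\ge0\ .
\end{equation}
The terms of order $\lambda^2$ cancel, so the coefficient $\frac32$ in Eq.~\eqref{static} cannot be raised even in this rotationally invariant example.


\section{Electromagnetic Meson Properties\label{sec:prop}}

We now turn to the $D$ and $D^*$ mesons and take $a>0$. The ratio $\beta/a$ is fixed by branching fractions alone. A $D^*$ with transition moment $\beta_q$ has the radiative width $\frac13\alpha\beta_q^2k_\gamma^3$~\cite{Amundson}, so Eq.~\eqref{GT} implies
\begin{equation}
   \frac{\beta_q^2}{a^2}=\frac{1}{n\pi\alpha f_\pi^2}\,\frac{\mathcal B_\gamma}{\mathcal B_\pi}\,\frac{k_\pi^3}{k_\gamma^3}\ ,
\end{equation}
with $n=2$ for a charged and $n=4$ for a neutral pion.

For the $D^{*0}$ we use $\mathcal B(D^0\gamma)=35.3(9)\%$, $\mathcal B(D^0\pi^0)=64.7(9)\%$, $k_\pi=42.56$~MeV and $k_\gamma=136.99$~MeV~\cite{PDG}, which give $|\beta_0|/a=3.24(6)$~GeV$^{-1}$. For the $D^{*+}$ we use $\mathcal B(D^+\gamma)=1.6(4)\%$, $\mathcal B(D^0\pi^+)=67.7(5)\%$, $k_\pi=39.35$~MeV and $k_\gamma=135.69$~MeV, which give $|\beta_+|/a=0.86(11)$~GeV$^{-1}$. We adopt the usual opposite signs of the two moments, corresponding to light-quark dominance~\cite{Amundson}, and the overall sign dictated by the heavy-quark limit. The charm and isoscalar contributions cancel in the difference $\beta=\beta_0-\beta_+$, and
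\begin{equation}
   \mathcal R\equiv\beta/a=4.10(13)~\mathrm{GeV}^{-1}\ .
\label{R}
\end{equation}

Two quantities in Eq.~\eqref{main} have not been measured, namely $a'$ and $\mu$. We express them through the ratios
\begin{equation}
   \xi=\frac{a'}{a}\ ,\qquad \zeta=\frac{\mu}{M\beta}\ ,
\end{equation}
which equal one up to violations of heavy-quark spin symmetry. There is a check on the second. The ladder calculation of Ref.~\cite{Xu} finds $\mu=4.464$ at $M=2.017$~GeV, or $\mu/M=2.21$~GeV$^{-1}$. The measured width and Eq.~\eqref{R} give $\beta=2.23$~GeV$^{-1}$, so that $\zeta\simeq0.99$.

For the charge form factors we use the light-quark results of the lattice calculation in Ref.~\cite{Can}. Up to $Q^2\simeq1$~GeV$^2$ they are fitted there by
\begin{equation}
   1-c\;\frac{Q^2}{m_\rho^2+Q^2}\ ,
\label{fit}
\end{equation}
with $c=4.84(34)/4.96$ for the $D$ and $c=5.94(56)/4.96$ for the $D^*$ after chiral extrapolation. We take $m_\rho=0.775$~GeV. The spin average is $\bar c=1.142(102)$, where we add the errors linearly. The same work quotes $r_D^2=0.342(67)$~fm$^2$ and $r_{D^*}^2=0.475(94)$~fm$^2$, which agree with the slopes of Eq.~\eqref{fit} and give $\bar r^2=0.442(87)$~fm$^2$. These data come from one lattice spacing and $m_\pi\gtrsim300$~MeV. For comparison we also use the larger ladder radii, $r_D=0.706$~fm and $r_{D^*}=0.768$~fm~\cite{Xu}, which give $\bar r^2=0.567$~fm$^2$.

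The second term in Eq.~\eqref{Fbar} is positive at small $Q^2$, since $\mu>1$. We assume that it remains nonnegative and omit it from $\mathcal I(\ell)$, which can only weaken the bound.


\section{Results\label{sec:res}}

Inserting $\bar a=a(1+\xi)/2$ and $\bar\beta=\mathcal Ra(1+\zeta)/2-1/M$ in Eq.~\eqref{main} and using Eq.~\eqref{GT}, we obtain
\begin{equation}
   g_{D^*\!D\pi}\le\frac{4M}{f_\pi}\;\frac{\ell+1/M+\mathcal I(\ell)}{(1+\xi)\,\ell+(1+\zeta)\,\mathcal R}\ .
\label{gbound}
\end{equation}
For the form factor~\eqref{fit} the integral is $\mathcal I=\bar c\,\Phi(z)/m_\rho$, with $z=m_\rho\ell$ and
\begin{align}
   \Phi(z)&=\int_0^\infty dy\,\frac{(1+zy)\,e^{-zy}}{1+y^2}\nonumber\\
   &=\mathrm{Ci}(z)\,(\sin z-z\cos z)\nonumber\\
   &\quad+\big[\tfrac\pi2-\mathrm{Si}(z)\big](\cos z+z\sin z)\ .
\end{align}
Every $z$ gives a valid limit. We choose $z=\frac32$, which is near the optimum and suppresses large momenta. The tabulated values $\mathrm{Si}(\frac32)=1.32468$ and $\mathrm{Ci}(\frac32)=0.47036$~\cite{AS} give $\Phi=0.805$. With $M=2.010$~GeV,
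\begin{equation}
   a\le\frac{1.5+0.386+0.919}{0.75\,(1+\xi)+1.589\,(1+\zeta)}\ .
\label{numbers}
\end{equation}
For $\xi=\zeta=1$ this is $a\le0.600(22)$, that is,
\begin{equation}
   g_{D^*\!D\pi}\le18.5\pm0.7\ ,\qquad \hat g\le0.62\pm0.02\ .
\label{final}
\end{equation}
The errors are those of $\bar c$ and $\mathcal R$ only.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{l|c|c}
\hline\hline
 Upper limit from & $g_{D^*\!D\pi}$ & $\hat g$\\ \hline
 AW sum rule, $a\le1$ & 30.9 & 1.04\\
 AW sum rule~\cite{Chow}, $|h|^2=0.2$ & 25.4 & 0.85\\
 AW sum rule~\cite{Chow}, $|h|^2=0.4$ & 21.7 & 0.73\\ \hline
 Eq.~\eqref{radius}, ladder radii & 20.4 & 0.68\\
 Eq.~\eqref{radius}, lattice radii & 19.0(1.2) & 0.64(4)\\
 Eq.~\eqref{main}, lattice $\bar F$, ladder $\mu$ & 19.5(9) & 0.65(3)\\
 Eq.~\eqref{main}, lattice $\bar F$ & 18.5(7) & 0.62(2)\\ \hline\hline
 Impulse approximation~\cite{Silveira} & $17.24^{+3.06}_{-2.30}$ & $0.58^{+0.10}_{-0.08}$\\
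 Experiment~\cite{PDG,XuRaya} & 16.82(25) & 0.566(8)\\
\hline\hline
\end{tabular}
\caption{Upper limits on the $D^*\!D\pi$ coupling, followed by two direct determinations. The two values of $|h|^2$ are illustrative. The four limits of this work use Eq.~\eqref{R} and $\xi=1$. They also use $\zeta=1$, except in the row where $(\mu-2)/M=1.22$~GeV$^{-1}$ is taken from Ref.~\cite{Xu}.}
\label{tab}
\end{table}

Table~\ref{tab} compares this result with the earlier limits and shows its dependence on the input. The rows based on Eq.~\eqref{radius} make no assumption about the shape of the form factors. They follow from
\begin{equation}
   \bar\beta^2\le(1-a^2)\Big(\frac23\,\bar r^2-\frac{\bar\beta}{M}\Big)\ ,\quad \bar\beta=\mathcal Ra-\frac1M\ .
\label{radiusD}
\end{equation}
All four limits lie below those from the AW sum rule. To match Eq.~\eqref{final}, that sum rule would need $|h|^2$ and the higher states to add up to $0.54$. Equation~\eqref{final} is also below the upper end, $20.3$, of the interval of Ref.~\cite{Silveira}, and cuts away more than half of its upper error bar. The central values of Refs.~\cite{Silveira,XuRaya} respect all the limits.

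While Eq.~\eqref{main} follows from assumptions (i) and (ii) alone, the numbers in Eq.~\eqref{final} carry three further uncertainties.

First, spin symmetry is broken at the charm mass. By Eq.~\eqref{numbers}, the relative change of the limit is $-0.16\,\delta\xi-0.34\,\delta\zeta$ to first order. Lowering both ratios by 20\% raises it to $20.6$.

Second, Eq.~\eqref{fit} is an extrapolation above $Q_0=1$~GeV. This effect can be bounded. Positivity of $H$ implies $1-\bar F\le1-\min J_0<1.403$, whereas the fit gives at least $0.713$ in this region. The kernel in Eq.~\eqref{Iell} integrates there to $e^{-\ell Q_0}/Q_0=0.144$~GeV$^{-1}$. Hence $\mathcal I$ can grow by at most $0.10$~GeV$^{-1}$, and the limit on $g_{D^*\!D\pi}$ by about $0.5$.

Third, we have not calculated the $1/N_c$ corrections. They enter through the last term of Eq.~\eqref{norms}. Chow and Pirjol argued that the isospin-$\frac12$ continuum outweighs the isospin-$\frac32$ continuum in the AW sum rule~\cite{Chow}. If this were so for all $f$ and $\Psi$ in Eq.~\eqref{norms}, our bound would hold unchanged at $N_c=3$, but we have no proof of it.

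The inequality can also be read in reverse. With the measured $a=0.545$, Eq.~\eqref{radiusD} requires $\bar r^2\ge0.30$~fm$^2$, a condition on any model that reproduces the strong and radiative $D^*$ widths and respects spin symmetry. For the $B^*$ there is no counterpart of Eq.~\eqref{R}, because the strong decay is closed. The ladder values $r_B=0.757$~fm, $r_{B^*}=0.802$~fm and $\mu=11.23$~\cite{Xu}, with $\zeta=1$, give only $\bar a\le0.80$ in Eq.~\eqref{radius}. This is no improvement on the AW sum rule with $P$-wave states.


\section{Conclusion\label{sec:con}}

We have shown that, at leading order in $1/N_c$, the pion couplings of a heavy-light meson are bounded by its electromagnetic structure. The bound~\eqref{main} includes all planar gluon exchanges and holds at finite heavy-quark mass. It is the best one that current algebra and the absence of exotic states allow for a given charge form factor and magnetic coupling. Its static consequence,
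\begin{equation}
   \hat g\le\sqrt{1-\frac{3\beta^2}{2r^2}}\ ,
\end{equation}
strengthens both limits previously obtained from the same assumptions and explains without a quark model why $\hat g$ must be smaller than one.

For charm, and with the input stated above, we find $g_{D^*\!D\pi}\le18.5\pm0.7$. The measured coupling reaches about 90\% of this ceiling. The magnetic coupling and the size of the $D^*$ thus leave little room for corrections beyond the impulse approximation to increase the calculated values.

We obtain no lower bound, and the disagreement between lattice QCD and sum rules over the static coupling is not resolved. A calculation of $a'$ and $\mu$ would remove the appeal to spin symmetry. The dispersive isovector form factors of Ref.~\cite{Mutke}, which include the pion cloud, offer a starting point for studying the $1/N_c$ corrections.


\appendix

\section{Helicity Matrix Elements}

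Let $n$ be the null vector with $n\cdot v=v^+$, and let $e_\pm$ be the transverse circular polarization vectors. The light-front polarizations are
\begin{equation}
   \epsilon_0=\frac pM-\frac{M}{p^+}\,n\ ,\qquad \epsilon_\pm=e_\pm-\frac{e_\pm\cdot p}{p^+}\,n\ .
\end{equation}
Throughout, $q=p'-p$ and $q^+=0$.

\emph{Axial transition.} Up to a phase,
\begin{align}
   \langle V|A^\mu|P\rangle&=2MA_0\,\frac{\epsilon'^*\!\cdot q}{q^2}\,q^\mu\nonumber\\
   &\quad+\Big(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\Big)\Big[(M+m_P)A_1\,\epsilon'^*_\nu\nonumber\\
   &\qquad\quad+A_2\,\frac{\epsilon'^*\!\cdot q}{M+m_P}\,(p+p')_\nu\Big]\ .
\end{align}
Regularity at $q^2=0$ requires $2MA_0(0)=(M+m_P)A_1(0)+(M-m_P)A_2(0)$. For helicity zero and $\bm q\to0$ one has $\epsilon_0'^+=p^+/M$ and $\epsilon_0'\cdot q=(M^2-m_P^2)/2M$. The plus component is therefore $2p^+A_0(0)$, so $a=A_0(0)$. The divergence is $2MA_0\,\epsilon'^*\!\cdot q$. Equating it at $q^2=0$ to the pion-pole term $f_\pi m_\pi^2\,g_{V\!P\pi}\,\epsilon'^*\!\cdot q/(m_\pi^2-q^2)$ gives Eq.~\eqref{GT}.

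\emph{Vector-meson current.} In the standard decomposition~\cite{Brodsky},
\begin{align}
   \langle V|J^\mu|V\rangle&=-\Big[G_1\,\epsilon'^*\!\cdot\epsilon-G_3\frac{(\epsilon\cdot q)(\epsilon'^*\!\cdot q)}{2M^2}\Big](p+p')^\mu\nonumber\\
   &\quad-G_M\big[\epsilon^\mu\,\epsilon'^*\!\cdot q-\epsilon'^{*\mu}\,\epsilon\cdot q\big]\ ,
\end{align}
with $G_Q=G_1-G_M+(1+\eta)G_3$ and $G_C=G_1+\frac23\eta G_Q$. The required products are
\begin{gather}
   \epsilon_0\cdot q=-\epsilon_0'\cdot q=\frac{Q^2}{2M}\ ,\qquad \epsilon_0'\cdot\epsilon_0=2\eta-1\ ,\nonumber\\
   \epsilon'^*_+\!\cdot\epsilon_+=-1\ ,\qquad \epsilon'^*_+\!\cdot\epsilon_0=-s/M\ ,
\end{gather}
where $s=\epsilon'^*_+\!\cdot q=(\epsilon_+\!\cdot q)^*$ and $|s|=Q/\sqrt2$. The plus components, divided by $2p^+$, are then
\begin{align}
   I_{++}&=G_1+\eta G_3\ ,\nonumber\\
   I_{00}&=(1-2\eta)G_1+2\eta G_M-2\eta^2G_3\ ,\nonumber\\
   I_{+0}&=\frac sM\big(G_1-\tfrac12G_M+\eta G_3\big)\ .
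\end{align}
Eliminating $G_1$ and $G_3$,
\begin{equation}
   2I_{++}+I_{00}=\frac{(3-\eta)G_C+4\eta G_M-\frac43\eta^2G_Q}{1+\eta}\ .
\end{equation}
Since $\bar F=(2I_{++}+I_{00}+F_P)/4$, this proves Eq.~\eqref{Fbar}.

\emph{Helicity flip.} A density that raises the helicity by one unit is proportional to $e^{-i\varphi}$. At small $Q$ its transform~\eqref{rho} therefore has modulus $\frac12Q\,|\langle b_+\rangle|$, where $\langle b_+\rangle$ is its moment with weight $b_+$. From $I_{+0}$ we read off the modulus $|\mu-2|/(\sqrt2M)$ for the moment between $|V,0\rangle$ and $|V,+\rangle$.

The transition current is $\beta\,\varepsilon^{\mu\nu\rho\sigma}\epsilon'^*_\nu p'_\rho p_\sigma$ up to a phase, which is the normalization that leads to the width $\frac13\alpha\beta^2k_\gamma^3$. For helicity $+1$ its plus component has modulus $|\beta|\,p^+Q/\sqrt2$. The moment between $|P\rangle$ and $|V,+\rangle$ thus has modulus $|\beta|/\sqrt2$.

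Time-reversal invariance allows these two moments and $a$ to be chosen real. We fix the sign of $|P\rangle$ by $aa'\ge0$, and the signs of $|V,+\rangle$ and $\beta$ by
\begin{equation}
   \langle V,+|b_+|V,0\rangle=\frac{\mu-2}{\sqrt2\,M}\ ,\quad
   \langle V,+|b_+|P\rangle=-\frac{\beta}{\sqrt2}\ .
\end{equation}
Equation~\eqref{betabar} follows.

In the heavy-quark limit, with the light spin written first, $|V,+\rangle=|{\uparrow\uparrow}\rangle$, and $|V,0\rangle$ and $|P\rangle$ are $(|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle)/\sqrt2$. The light-quark currents do not act on the heavy spin. Hence $a=a'$ and the two moments are opposite, so that $\beta=\mu/M$ and $\xi=\zeta=1$.


\end{document}
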